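\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}\,}
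\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Composition laws on flag varieties]{Composition laws on flag varieties:
a Hurwitz theorem, and the classical torsors characterized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{composition law} on a projective variety is a rational binary
operation whose left and right translations are automorphisms of the
variety. We determine all composition laws on complex flag varieties. On
projective spaces they come from arbitrary algebras, and on quadrics from
alternative algebras. On all other irreducible flag varieties, every law
with a unit is associative: it is one of the homotopes of classical groups
constructed by Bertram and Kinyon or, on two exceptional varieties, the law
of a vector group. This classifies the two-sided completions of connected
algebraic groups by flag varieties. It also characterizes the classical
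torsors intrinsically, including those of Hilbert Lagrangians.
\end{abstract}

\maketitle

\section*{Introduction: The classical torsors seen from inside}

Bertram and Kinyon \cite{BK1,BK2} have placed the classical groups inside
Grassmannians and Lagrangian varieties, in such a way that translations
become projective transformations. One such variety carries a whole family
of groups, the \emph{homotopes}, and each of these group laws extends to a
semigroup law. All this comes out of a construction, and the last chapter of
\cite{BK2} asks for intrinsic properties that would describe the result. We
show that a single property is enough. Leave aside projective spaces and
quadrics, which have theories of their own. Then:
\begin{enumerate}
\item the construction is exhaustive: a noncommutative group law on an
irreducible flag variety, all of whose translations are automorphisms, is
one of the homotopes;
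\item the associative law need not be assumed, since it follows from the
condition on translations.
\end{enumerate}

\subsection{Composition laws}
Let $\cF$ be an irreducible complex projective variety.

\begin{definition}
A \emph{composition law} on $\cF$ is a rational map
$m:\cF\times\cF\dashrightarrow\cF$ for which there are a dense open set
$\cF_0\subset\cF$ and morphisms $L,R:\cF_0\to\Aut(\cF)$ such that
$$
m(x,y)=L_x(y)=R_y(x)\qquad(x,y\in\cF_0).
$$
A point $e\in\cF_0$ is a \emph{unit} if $L_e=R_e=\id$.
\end{definition}

Every law acquires a unit after a change of variables
(Section \ref{units}). An important source of laws is a \emph{two-sided
completion} of a connected algebraic group $H$, that is, an open embedding
$H\subset\cF$ such that the action of $H\times H$ by translations extends to
$\cF$. We shall meet the following three constructions.

First, a unital algebra $\bA$, associative or not, defines a law on
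$\PP(\bA)$.

Second, let $K$ be a commutative unital $\C$-algebra of dimension two. Let
$\bA\supset K$ be a finite-dimensional unital alternative $K$-algebra, with a
$K$-linear involution $u\mapsto\bar u$ whose fixed set is $K$. The norm
$N(u)=u\bar u\in K$ is multiplicative. We call $(\bA,K)$ a \emph{Hurwitz
pair} if the quadratic form $N:\bA\to K/\C\cong\C$ is non-degenerate. Then the
product of $\bA$ defines a law on the smooth quadric
$$
Q(\bA,K):=\{[u]\in\PP(\bA)\mid N(u)\in\C\}.
$$
For instance, $\bA$ may be the product of two composition algebras.

Third, let $a,b$ be subspaces of a vector space $W$. By \cite{BK1}, the set
$C_{ab}$ of their common complements is a torsor $U_{ab}$ for the product
\begin{equation}\label{Gamma}
\Gamma(x,a,y,b,z)=(1-P^x_aP^b_y)(z).
\end{equation}
If $W$ has a non-degenerate symmetric or skew form, with orthocomplementation
$\tau$, then the Lagrangian subspaces transversal to $a$ form a subtorsor
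$\cG(\tau;a)$ of $U_{a,\tau(a)}$ (\cite{BK2}, Chapter 3). These are the
\emph{classical torsors}.

\subsection{The classification}
A \emph{flag variety} is a projective variety on which a semisimple group acts
transitively. It is called \emph{irreducible} if it is not a product.

\begin{theorem}\label{main}
Let $m$ be a composition law with unit $e$ on a flag variety $\cF$. Then
$(\cF,m)$ is a product of irreducible flag varieties with laws, each of which
is isomorphic to one of the following.
\begin{enumerate}[label=\emph{(\Roman*)},leftmargin=*]
\item $\PP(\bA)$, for a unital algebra $\bA$.
\item A quadric $Q(\bA,K)$ of dimension at least $3$, for a Hurwitz pair
$(\bA,K)$.
\item The Grassmannian of $p$-planes in $W$, where $2\le p\le\dim W-2$, with
$m(x,z)=\Gamma(x,a,e,b,z)$ for complements $a,b$ of $e$.
\item The Lagrangian variety of a symplectic form on $\C^{2n}$, $n\ge2$, or a
component of the Lagrangian variety of a symmetric form on $\C^{2n}$,
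$n\ge5$, with $m(x,z)=\Gamma(x,a,e,\tau(a),z)$ for a complement $a$ of $e$.
\item The Cayley plane $E_6/P_1$ or the Freudenthal variety $E_7/P_7$, with the
addition of a big cell.
\end{enumerate}
All of these are composition laws. On the varieties in \emph{(III)} and
\emph{(IV)}, the parameters $(a,b)$, resp.\ $a$, correspond bijectively to the
laws with unit $e$.
\end{theorem}

The identities forced by the underlying variety are thus as follows.

\medskip\noindent
\begin{tabular}{lll}
irreducible variety & origin of the laws & identity\\
\hline
projective space & algebras & none\\
quadric & alternative algebras & Moufang\\
Grassmannian, Lagrangian & classical torsors & associative\\
$E_6/P_1$, $E_7/P_7$ & vector groups & associative, commutative\\
any other & no law exists &
\end{tabular}

\medskip
Here is a concrete instance. Let $2\le p\le n-2$, and consider a bilinear
product on $\Lambda^p\C^n$ which has a decomposable unit element, and for which
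products of decomposable tensors are decomposable. \emph{Then the product is
associative.} The same holds for half-spinors in dimension $2n\ge10$, with
``pure'' in place of ``decomposable''. These statements do for the Pl\"ucker
and Cartan quadrics what the theorem of Hurwitz does for a single quadratic
form.

The theorem also explains the features of classical groups studied in
\cite{BK2}. The homotopes are simply all the laws that the variety admits. In
case (IV), the parameter $a$ is in general not a point of $\cF$, yet it is
recovered from $\cF$ as a law, and $\tau$ is recovered as passage to the
opposite law. Finally, \cite{BK2}, Chapter 5, now shows that every law with
unit on a variety of type (III) or (IV) extends to a semigroup law on the full
Grassmannian, resp.\ Lagrangian variety.

\subsection{Contents}
In Chapter 1 we linearize composition laws and show that they exist only on
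Hermitian symmetric spaces. Chapter 2 contains the key step: except on
projective spaces, a law is determined by its Taylor polynomial of degree two
(Theorem \ref{rigid}). In Chapter 3 we find the possible polynomials for the
classical and exceptional families. Chapter 4 treats quadrics, where a
quadratic obstruction appears. In Chapter 5 we deduce the classification of
two-sided completions and extend the results to real forms and to Hilbert
spaces. Chapter 6 lists what remains open.

\subsection{Related work}
The commutative case has a large literature. For projective spaces, the
correspondence with algebras is due to Knop--Lange \cite{KL} and
Hassett--Tschinkel \cite{HT}. Arzhantsev \cite{Ar} determined the flag
varieties that complete a vector group. Uniqueness of such a structure was
proved by Sharoiko \cite{Sh} for quadrics, and by Fu--Hwang \cite{FH} and
Devyatov \cite{Dv} for the other irreducible cases different from $\PP^n$. See
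\cite{BGT} for other commutative groups acting on quadrics. The use of
prolongations in \cite{FH}, and of multiplications compatible with a Lie
algebra in \cite{Dv}, are commutative precursors of our Chapter 2.
Completions of nilpotent groups which are equivariant on one side only form a
different problem; see Cheong \cite{Ch} and Ding--Fu--Luo \cite{DFL}.

Reductive groups appear in Makarevich's list of open symmetric orbits in
symmetric $R$-spaces \cite{Ma}, and in Ruzzi's classification of smooth
symmetric varieties of Picard number one \cite{Ru}. Non-reductive homotopes of
symmetric spaces are studied by Bertram and Bieliavsky \cite{BB}. These works
start from a group or a symmetric space, whereas we assume no identity at all.

The invariant that we attach to a law is essentially the torsion of its
three-web \cite{AS}. It lies in the skew-symmetric prolongation of a linear Lie
algebra. Such prolongations have been tabulated by Galaev \cite{Ga}; we include
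short proofs for the cases we need. The first step of Chapter 4 parallels the
study of conformally flat symmetric spaces in \cite{CK}.

\begin{notation}
The base field is $\C$. If $W=a\oplus x$, then $P^a_x$ is the projection onto
$x$ along $a$. In a chart centered at its unit, a law has a Taylor expansion
$$
m(x,y)=x+y+\sum_{i,j\ge1}m_{ij}(x,y),
$$
with $m_{ij}$ homogeneous of bidegree $(i,j)$. We call $m_{11}$ the
\emph{bilinear term} of $m$.
\end{notation}

\section{Composition laws and algebras}

\subsection{Units}\label{units}
Given a law $m$ and points $u,v\in\cF_0$, put
$$
m'(x,y):=m(R_v^{-1}x,L_u^{-1}y).
$$
This is a law with unit $m(u,v)$. So every law has the form
$m'(\varphi x,\psi y)$, with $m'$ unital and $\varphi,\psi\in\Aut(\cF)$. From
now on, \emph{all laws have a unit $e$}. Since $\cF_0$ is connected, all
translations then lie in the identity component $G:=\Aut(\cF)^0$.

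\subsection{Linearization}
Let $\cF$ be a flag variety with Picard group $\Z$. Embed it in $\PP(\bA)$,
where $\bA:=H^0(\cF,\mathcal O(1))^*$. Let $\hat\cF\subset\bA$ be the affine
cone, and fix a non-zero vector $\hat e$ above $e$.

\begin{proposition}\label{linear}
The laws on $\cF$ with unit $e$ correspond bijectively to the bilinear products
on $\bA$ with unit $\hat e$ such that $\hat\cF\cdot\hat\cF\subset\hat\cF$. A
law is associative if and only if the corresponding algebra is.
\end{proposition}

\begin{proof}
Given such a product, left and right multiplication by $x\in\hat\cF$ are
invertible for $x$ in a Zariski neighborhood of $\hat e$. They preserve
$\hat\cF$, hence induce automorphisms of $\cF$, and we get a law.

Conversely, a law $m$ is a morphism on
$(\cF_0\times\cF)\cup(\cF\times\cF_0)$, and the complement of this set has
codimension at least two. So $m^*\mathcal O(1)$ and its sections extend to
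$\cF\times\cF$. Restriction to $\{e\}\times\cF$ and $\cF\times\{e\}$ shows that
the extension is $\mathcal O(1,1)$. Thus $m$ is induced by a bilinear map
$\bA\times\bA\to\bA$, unique up to a scalar.

Since $\hat\cF$ is irreducible and spans $\bA$, an endomorphism of $\bA$ having
a dense set of eigenvectors in $\hat\cF$ is a scalar. Therefore left and right
multiplication by $\hat e$ are non-zero scalars. They agree at $\hat e$, and we
normalize both to be $1$.

Suppose that $m$ is associative. For general $x,y\in\hat\cF$, the linear maps
$z\mapsto(xy)z$ and $z\mapsto x(yz)$ induce the same automorphism of $\cF$, so
they are proportional. They agree at $\hat e$, so they are equal. As $\hat\cF$
spans $\bA$, the algebra is associative. The converse is clear.
\end{proof}

For projective spaces the cone is all of $\bA$, which gives case (I) of
Theorem \ref{main}. In case (II), the norm is multiplicative by Artin's theorem
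(two elements of an alternative $K$-algebra generate an associative subalgebra,
\cite{ZSSS}). So the proposition shows that Hurwitz pairs do define laws.

\subsection{Reduction to Hermitian symmetric spaces}
We use the following standard facts \cite{De,CS}. For a flag variety $\cF$, the
group $G$ is semisimple of adjoint type. Its simple factors $G_i$ give the
decomposition $\cF=\prod\cF_i$ into irreducible flag varieties, and
$G_i=\Aut(\cF_i)^0$. If $G$ is simple, the stabilizer $P$ of $e$ comes from a
grading $\g=\g_{-k}\oplus\dots\oplus\g_k$, with Lie algebra
$\bigoplus_{j\ge0}\g_j$, and $\g_{-1}$ generates the negative part. The
\emph{depth} $k$ equals one exactly for the varieties in (I)--(V). (The
Lagrangian varieties of symmetric forms with $2\le n\le4$ have components
$\PP^1$, $\PP^3$ and the six-dimensional quadric.)

\begin{theorem}\label{reduce}
A law on $\cF=\prod\cF_i$ is a product of laws on the factors, and each factor
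has depth one.
\end{theorem}

\begin{proof}
The $i$-th component of $m(x,y)=L_x(y)$ depends on $y$ only through $y_i$.
Since $m(x,y)=R_y(x)$, it depends on $x$ only through $x_i$. This proves the
first claim.

Now let $G$ be simple, and let $D$ be the $G$-invariant distribution defined by
$\g_{-1}$. For $\xi,\eta\in D_e$, the vector fields $y\mapsto dR_y(\xi)$ and
$x\mapsto dL_x(\eta)$ are sections of $D$ near $e$. In a chart they read
$$
y\mapsto\xi+m_{11}(\xi,y)+\cdots,\qquad x\mapsto\eta+m_{11}(x,\eta)+\cdots .
$$
Their bracket at $e$ is $m_{11}(\xi,\eta)-m_{11}(\xi,\eta)=0$. So the Levi form
$\Lambda^2D_e\to T_e\cF/D_e$ vanishes. Up to sign, this form is the bracket
$\g_{-1}\times\g_{-1}\to\g_{-2}$. Hence $\g_{-2}=0$ and $k=1$.
\end{proof}

\section{Rigidity}

In this chapter $\cF$ is irreducible of depth one, and \emph{not a projective
space}.

\subsection{The affine picture}
We identify $V:=\g_{-1}$ with a big cell of $\cF$, with origin $e$. Then $\g_j$
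consists of homogeneous polynomial vector fields of degree $j+1$ on $V$. In
particular $\g_0\subset\End(V)$, and $\g_1$ consists of the fields
$y\mapsto[y,[y,c]]$ with $c\in\g_1$. We have $P=G_0\ltimes\exp\g_1$, where $G_0$
acts linearly and irreducibly on $V$ and contains the dilations $y\mapsto ty$.

We use the classical prolongation theorem (\cite{KN}; \cite{Ya}, \S5):
\begin{equation}\label{prol}
\parbox{0.82\textwidth}{\emph{a homogeneous polynomial map $V\to V$ of degree
$d\ge2$, whose differential at every point lies in $\g_0$, belongs to $\g_1$ if
$d=2$, and is zero if $d\ge3$.}}
\end{equation}

\begin{lemma}\label{rankone}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $\g_0$ contains no endomorphism of rank one.
\item There is a set $\Sigma\subset V$ such that $\xi(y)\in\C y$ for all
$\xi\in\g_1$ and $y\in\Sigma$, and such that no non-zero $\xi\in\g_1$ vanishes
on $\Sigma$.
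\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y\mapsto\phi(y)v$ belongs to $\g_0$, then $y\mapsto\phi(y)^3v$ is zero
by (\ref{prol}).

(ii) Let $\Sigma$ be the $G_0$-orbit of a lowest root vector; it spans $V$. The
lowest root is long. Hence, for $y\in\Sigma$, the vector $[y,[y,c]]$ is a fixed
non-zero multiple of $\kappa(y,c)\,y$, where $\kappa$ is the Killing form. This
form pairs $V$ and $\g_1$ perfectly.
\end{proof}

\begin{definition}{\bf (Admissible products)}
Let $\cM$ be the space of bilinear maps $\mu:V\times V\to V$ such that
$\mu(x,\cdot)\in\g_0$ and $\mu(\cdot,x)\in\g_0$ for all $x\in V$.
\end{definition}

\subsection{A law is determined by its bilinear term}

\begin{theorem}\label{rigid}
The bilinear term of a law with unit $e$ belongs to $\cM$. Two laws with unit
$e$ and the same bilinear term are equal.
\end{theorem}

\begin{proof}
Since $L_x(0)=x$, we have, for $x$ near $0$,
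\begin{equation}\label{Lx}
L_x=\exp(x)\,g(x)\,\exp(\xi_x),\qquad g(x)\in G_0,\quad\xi_x\in\g_1 .
\end{equation}
Here $g$ and $\xi$ are holomorphic, $g(0)=1$ and $\xi_0=0$. The differential of
$L_x$ at $0$ is $g(x)$. Hence $m_{11}(x,\cdot)=dg_0(x)\in\g_0$. The same
argument applies to $R$, so $m_{11}\in\cM$.

Let $m,m'$ be laws whose expansions agree in total degree less than $d$, where
$d\ge3$. Let $\delta=\sum_{i+j=d}\delta_{ij}$ be the part of degree $d$ of
$m'-m$. We show that $\delta=0$; the theorem follows by induction.

Fix $x\in V$ and rescale:
$$
L^t(y):=t^{-1}m(tx,ty)=x+y+\sum_{i,j\ge1} t^{i+j-1}m_{ij}(x,y).
$$
By (\ref{Lx}), $L^t=\exp(x)\,g(tx)\exp(t\,\xi_{tx})$. This is a holomorphic curve
in $G$, also at $t=0$. Define $L'^{\,t}$ in the same way from $m'$. The curve
$\gamma(t):=(L^t)^{-1}L'^{\,t}$ starts at the identity of $G$, and
$$
\gamma(t)(y)=y+t^{d-1}\delta(x,y)+O(t^d).
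$$
The first non-zero Taylor coefficient of such a curve is an element of $\g$.
Therefore $\delta(x,\cdot)\in\g$. Separating degrees, we get
$\delta_{ij}(x,\cdot)\in\g_{j-1}$. By symmetry,
$\delta_{ij}(\cdot,y)\in\g_{i-1}$. In particular, $\delta_{ij}=0$ unless
$i,j\le2$.

Since $d\ge3$, and by symmetry, it remains to treat $j=2$ and $i\in\{1,2\}$. Let
$y\in\Sigma$. By Lemma \ref{rankone} (ii), the field
$\delta_{i2}(\cdot,y)\in\g_{i-1}$ takes its values in the line $\C y$. Its
differential at any point lies in $\g_0$ and has rank at most one, so it is zero
by Lemma \ref{rankone} (i). Hence $\delta_{i2}(x,y)=0$ for all $x\in V$ and
$y\in\Sigma$. By Lemma \ref{rankone} (ii) again, $\delta_{i2}(x,\cdot)=0$ for all
$x$.
\end{proof}

\begin{remark}
The proof uses only the germs of $L$ and $R$ at $e$, the factorization
(\ref{Lx}), and Lemma \ref{rankone}. We shall apply it in infinite dimension in
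Section \ref{Hilbert}.
\end{remark}

\begin{lemma}\label{normal}
Every law is conjugate under $\exp\g_1$ to a law whose bilinear term is
skew-symmetric.
\end{lemma}

\begin{proof}
Put $\xi(x):=\frac12m_{11}(x,x)$. Its differential at $x$ is
$\frac12(m_{11}(x,\cdot)+m_{11}(\cdot,x))\in\g_0$, so $\xi\in\g_1$ by
(\ref{prol}). Let $\varphi:=\exp\xi$, so that $\varphi(x)=x+\xi(x)+\cdots$. The
law $\varphi^{-1}m(\varphi x,\varphi y)$ has bilinear term
$$
m_{11}(x,y)+\xi(x)+\xi(y)-\xi(x+y)=\tfrac12\bigl(m_{11}(x,y)-m_{11}(y,x)\bigr).
\qedhere
$$
\end{proof}

\section{The classical and the exceptional families}

\subsection{The bilinear term of a classical torsor}\label{torsor}
Write $W=e\oplus e'$, with elements $(u,v)$. The big cell consists of the graphs
$x=\{(u,Xu)\}$, and the complements of $e$ are the graphs
$$
a=\{(Av,v)\},\qquad b=\{(A'v,v)\}.
$$
By (\ref{Gamma}), left translation by $x$ in the group $(U_{ab},e)$ is induced
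by the linear map
$$
L_x=1-P^x_aP^b_e .
$$
It fixes $b$ pointwise and projects $e$ onto $x$ along $a$, so its inverse is
$1-P^e_aP^b_x$. Right translations are obtained by exchanging $a$ and $b$, since
$U_{ba}$ is the opposite torsor of $U_{ab}$. Thus $\Gamma(x,a,e,b,z)$ is a law
on the Grassmannian.

With $\tilde X:=(1-XA)^{-1}X$, one computes
$$
L_x(u,v)=\bigl(u+A\tilde X(u-A'v),\ v+\tilde X(u-A'v)\bigr).
$$
Applying this to the graph of $Z$, we obtain
\begin{equation}\label{BKterm}
\begin{split}
m(X,Z)&=\bigl(Z+\tilde X(1-A'Z)\bigr)\bigl(1+A\tilde X(1-A'Z)\bigr)^{-1}\\
&=X+Z-ZAX-XA'Z+\cdots .
\end{split}
\end{equation}

In the Lagrangian case we take $W=E\oplus E$, $E=\C^n$, with the form
$$
\beta\bigl((u,v),(u',v')\bigr)=u^tv'-\eps\,v^tu',\qquad\eps=\pm1 .
$$
The big cell is $V=\{X\mid X^t=\eps X\}$, and $b=\tau(a)$ means $A'=\eps A^t$.
The adjoint of $P^a_x$ is $P^{\tau(x)}_{\tau(a)}$ (\cite{BK2}, Section 2.2). So,
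if $x$ is Lagrangian and $b=\tau(a)$, the adjoint of $L_x$ is
$1-P^e_aP^b_x=L_x^{-1}$. Thus the translations are isometries. By
connectedness, those with $x\in\cF$ preserve the component $\cF$ containing $e$.
Hence $\Gamma(x,a,e,\tau(a),z)$ is a law on $\cF$.

\subsection{Grassmannians and Lagrangian varieties}

\begin{proposition}\label{classical}
In case \emph{(III)}, every $\mu\in\cM$ has the form
$$
\mu(X,Z)=ZAX+XA'Z
$$
for unique matrices $A,A'$. In case \emph{(IV)}, it has this form with
$A'=\eps A^t$, for a unique matrix $A$.
\end{proposition}

\begin{proof}
\emph{Grassmannians.} Here $V=E\otimes E'$ with both factors of dimension at
least two, and $\g_0=\End(E)\otimes1+1\otimes\End(E')$. Let $\cE$ be the space
of bilinear products on $E$. Let $\cE_1$ and $\cE_2$ be the subspaces of products
$$
(u,u')\mapsto\phi(u)u',\qquad\text{resp.}\qquad(u,u')\mapsto\phi(u')u
\qquad(\phi\in E^*).
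$$
As $\dim E\ge2$, we can write $\cE=\cE_0\oplus\cE_1\oplus\cE_2$. Define $\cE'$
and $\cE'_j$ in the same way for $E'$.

The bilinear products on $V$ form the space
$\bigoplus_{i,j}\cE_i\otimes\cE'_j$. All left multiplications of a product lie in
$\g_0$ if and only if it lies in the sum of the blocks with $i=1$ or $j=1$. For
right multiplications, the condition is $i=2$ or $j=2$. Hence
$$
\cM=(\cE_1\otimes\cE'_2)\oplus(\cE_2\otimes\cE'_1),
$$
which is the claim.

\emph{Lagrangian varieties.} Here $\g_0\cong\End(E)$ acts faithfully by
$X\mapsto TX+XT^t$, which is the natural action on $S^2E$, resp.\ $\Lambda^2E$.
For $\mu\in\cM$, write
$$
\mu(X,Z)=T(Z)X+XT(Z)^t,
$$
with $T:V\to\End(E)$ linear. We have to show that $T(Z)=ZA$ for some $A$, which
is then unique. We use the other condition on $\mu$ in the form
$\mu(X,Z)\in\g_0Z$.

Let $\eps=1$, and view $S^2E$ inside the polynomial ring on $E^*$. Take $Z=z^2$
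and $X=u^2$. The condition says that $z$ divides $(T(z^2)u)\cdot u$. So
$T(z^2)u\in\C z$, first for $u\notin\C z$, and then for all $u$. For fixed $u$,
the quadratic map $z\mapsto T(z^2)u$ is thus everywhere proportional to $z$. As
$n\ge2$, it equals $\phi_u(z)z$ for a linear form $\phi_u$, which depends
linearly on $u$. Writing $\phi_u(z)=z^tAu$, we get $T(Z)=ZA$ for $Z=zz^t$, hence
for all $Z$.

Let $\eps=-1$ and $n\ge5$. Take $Z=z\wedge z'\ne0$, with plane $\Pi$, and put
$T:=T(Z)$. Since $\g_0Z\subset\Pi\wedge E$, we have
$$
Tu\wedge u'+u\wedge Tu'=0\quad\text{in }\Lambda^2(E/\Pi)\qquad(u,u'\in E).
$$
Taking $u\in\Pi$ shows that $T\Pi\subset\Pi$. The induced endomorphism of $E/\Pi$
acts trivially on $\Lambda^2(E/\Pi)$, and $\dim E/\Pi\ge3$, so it is zero. Thus
$T(z\wedge z')E\subset\Pi$.

Fix $u$ and put $\theta(Z):=T(Z)u$. In a basis $(e_i)$ of $E$ we get
$$
\theta(e_i\wedge e_j)=c_{ji}e_i-c_{ij}e_j\qquad(i\ne j).
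$$
For distinct $i,j,k$, the vector $\theta(e_i\wedge(e_j+e_k))$ lies in the span
of $e_i$ and $e_j+e_k$, whence $c_{ij}=c_{ik}$. So
$\theta(z\wedge z')=\phi_u(z')z-\phi_u(z)z'$ for a linear form $\phi_u$, which
depends linearly on $u$. Again $T(Z)=ZA$.
\end{proof}

By (\ref{BKterm}) and Proposition \ref{classical}, each element of $\cM$ is the
bilinear term of exactly one of the laws of Section \ref{torsor}. By Theorem
\ref{rigid}, there are no other laws. This proves cases (III) and (IV) of
Theorem \ref{main}, including the bijection.

\subsection{The exceptional varieties}

\begin{proposition}\label{exceptional}
For $E_6/P_1$ and $E_7/P_7$, every skew-symmetric $B\in\cM$ is zero.
\end{proposition}

\begin{proof}
Choose a Cartan subalgebra of $\g$ inside $\g_0$. Let $\Delta_V$ and $\Delta_0$
be the sets of roots of $V$ and of $\g_0$, with root vectors $e_\alpha$ and with
$(\alpha,\alpha)=2$. As $V$ is abelian, $(\alpha,\beta)\in\{0,1\}$ for distinct
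$\alpha,\beta\in\Delta_V$. We may assume that $B$ is a weight vector, of weight
$\nu$. Then $\lambda(e_\alpha):=B(e_\alpha,\cdot)\in\g_0$ has weight
$\alpha+\nu$.

\emph{Case 1: $-\nu\notin\Delta_V$.} Suppose $\lambda(e_\alpha)\ne0$. Then it is a
multiple of $e_\delta$, where $\delta=\alpha+\nu\in\Delta_0$. Since
$\alpha-\delta$ is not a root, $(\alpha,\delta)\le0$. Since
$B(e_\alpha,e_\alpha)=0$, we have $(\alpha,\delta)\ne-1$. So
$(\alpha,\delta)=0$.

The roots orthogonal to $\alpha$ form an irreducible system, of type $A_5$ or
$D_6$, which contains $5$, resp.\ $10$ elements of $\Delta_V$. In the
corresponding simple graded Lie algebra, the part of degree $0$ acts faithfully
on the part of degree $-1$. So there is $\beta\in\Delta_V$ with
$(\beta,\alpha)=0$ and $(\beta,\delta)=-1$. Then $B(e_\alpha,e_\beta)\ne0$, and
hence $\lambda(e_\beta)\ne0$. But its weight $\beta+\delta-\alpha$ has squared
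length $4$, so it is neither zero nor a root. This contradiction gives $B=0$.

\emph{Case 2: $\nu=-\gamma$ with $\gamma\in\Delta_V$.} If $(\alpha,\gamma)=0$, then
$\lambda(e_\alpha)=0$. For $\alpha$ in the set
$\Omega:=\{\alpha\in\Delta_V\mid(\alpha,\gamma)=1\}$, we have
$$
\lambda(e_\alpha)=c_\alpha[e_\alpha,e_{-\gamma}],\qquad c_\alpha\in\C.
$$
If $\alpha,\beta\in\Omega$ are orthogonal, then
$[[e_\alpha,e_{-\gamma}],e_\beta]$ is non-zero and symmetric in $\alpha,\beta$.
So $c_\alpha=-c_\beta$.

Join orthogonal elements of $\Omega$ by an edge. For $E_6$, the set $\Omega$
consists of the weights of $\Lambda^2\C^5$, and orthogonal weights correspond to
disjoint pairs. This is the Petersen graph, in which every vertex lies on a
pentagon. For $E_7$, it consists of the sixteen half-spin weights of $D_5$, and
two of them are orthogonal when they differ in four signs. Changing all signs but
the $i$-th, for $i=1,\dots,5$ in turn, gives a pentagon through any vertex. In
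both cases all $c_\alpha$ vanish. So $\lambda(e_\alpha)=0$ for
$\alpha\ne\gamma$, and $B=0$ by skew-symmetry.
\end{proof}

Addition in $V$ is a law with bilinear term zero. By Lemma \ref{normal},
Proposition \ref{exceptional} and Theorem \ref{rigid}, every law is conjugate to
it. This proves case (V).

\section{Quadrics}

Let $V$ have dimension $n\ge3$ and a non-degenerate symmetric bilinear form
$\la\cdot,\cdot\ra$. We write $|x|^2:=\la x,x\ra$ and
$(u\otimes v)y:=\la v,y\ra u$. The quadric and its big cell are
$$
\cF=\{[\alpha+x+\beta f]\in\PP(\C\oplus V\oplus\C f)\mid |x|^2=\alpha\beta\},
\qquad x\mapsto[1+x+|x|^2f].
$$
The group $G_0$ acts by similitudes, and $\g_1$ consists of the fields
$y\mapsto2\la c,y\ra y-|y|^2c$ with $c\in V$.

\subsection{The obstruction}
By Lemma \ref{normal}, we may assume that the bilinear term $B$ of our law is
skew-symmetric. Put $\lambda(x):=B(x,\cdot)$. As $\lambda(x)\in\g_0$, we have
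$\la B(x,y),y\ra=\phi(x)|y|^2$ for a linear form $\phi$. Taking $y=x$ gives
$\phi=0$. So $\la B(x,y),z\ra$ is an alternating $3$-form.

\begin{lemma}\label{obstruction}
There is a self-adjoint $S\in\End(V)$ such that, with $s(x,y):=\la Sx,y\ra$,
\begin{equation}\label{weyl}
|B(x,y)|^2=2|x|^2s(y,y)+2|y|^2s(x,x)-4\la x,y\ra s(x,y).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Lx}), $m_{12}(x,\cdot)$ belongs to $\g_1$. Hence
$$
m_{12}(x,y)=2\la Sx,y\ra y-|y|^2Sx
$$
for some endomorphism $S$. The differential of $R_y$ at $0$ is the map
$x\mapsto x+B(x,y)+m_{12}(x,y)+\cdots$. It is a similitude, with multiplier
$\rho(y)$, say. Comparing the terms of degree two in $y$ gives
$$
|B(x,y)|^2+4\la x,y\ra s(x,y)-2|y|^2s(x,x)=\rho_2(y)|x|^2 .
$$
Taking $x=y$, we find $\rho_2(y)=2s(y,y)$, which proves (\ref{weyl}). The left
side of (\ref{weyl}) is symmetric in $x,y$, and hence so is $s$.
\end{proof}

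\subsection{The alternative algebra}
We now show that there is no further obstruction.

\begin{theorem}\label{quadric}
Let $B$ be given by an alternating $3$-form and satisfy \emph{(\ref{weyl})} with
$S$ self-adjoint. Then $S$ commutes with all $\lambda(x)$, and $S^2=c\cdot\id$
for a scalar $c$. Moreover, there is a Hurwitz pair $(\bA,K)$ with
$Q(\bA,K)=\cF$ whose law is
\begin{equation}\label{formula}
m(x,y)=\frac{x+y+B(x,y)-|x|^2Sy-|y|^2Sx}{1-2s(x,y)+c\,|x|^2|y|^2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\lambda(x)$ is skew-adjoint, (\ref{weyl}) is equivalent to
\begin{equation}\label{square}
\lambda(x)^2=-2s(x,x)-2|x|^2S+2(x\otimes Sx+Sx\otimes x).
\end{equation}
Take the commutator with $\lambda(x)$, and put $p(x):=B(x,Sx)$. This gives
$$
|x|^2\,[\lambda(x),S]=x\otimes p(x)+p(x)\otimes x .
$$
So the quadratic map $p$ vanishes on isotropic vectors, and $p(x)=|x|^2v$ for a
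fixed $v$. From $\la p(x),x\ra=0$ we get $v=0$. Hence $[\lambda(x),S]=0$, that is,
$$
SB(x,y)=B(x,Sy)=B(Sx,y).
$$
Now take the commutator of (\ref{square}) with $S$. The result is
$S^2x\otimes x=x\otimes S^2x$ for all $x$, so $S^2$ is a scalar $c$.

Let $K:=\C[f]/(f^2-c)$, and make $V$ a $K$-module by $fx:=-Sx$. Then $B$ is
$K$-bilinear, and so is the symmetric form
$$
h(x,y):=2s(x,y)-2\la x,y\ra f\in K .
$$
The $3$-form $h(B(x,y),z)$ is alternating, and (\ref{square}) becomes
\begin{equation}\label{alt}
B(x,B(x,y))=h(x,y)x-h(x,x)y .
\end{equation}
Make $\bA:=K\oplus V$ a unital $K$-algebra by
$$
xy:=-h(x,y)+B(x,y)\qquad(x,y\in V).
$$
The map $r+x\mapsto r-x$ is an involution with fixed set $K$. By (\ref{alt}),
$$
x(xy)=-h(x,y)x+B(x,B(x,y))=-h(x,x)y=(xx)y .
$$
So $\bA$ is left alternative. Applying the involution, we see that it is
alternative.

The norm is $N(r+x)=r^2+h(x,x)$. For $r=\alpha+\beta f$, its $f$-coefficient is
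$2(\alpha\beta-|x|^2)$. Thus $(\bA,K)$ is a Hurwitz pair with quadric $\cF$.
Multiplying $1+x+|x|^2f$ by $1+y+|y|^2f$ gives (\ref{formula}).
\end{proof}

The law (\ref{formula}) has bilinear term $B$. By Theorem \ref{rigid}, it is the
law we started with. This proves case (II), and together with Theorem
\ref{reduce} it \emph{completes the proof of Theorem \ref{main}}.

\subsection{Octonions and groups}

\begin{proposition}\label{groups}
Consider the law \emph{(\ref{formula})}.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item If $c\ne0$, then $\bA$ is the product of two composition algebras, and
$n\in\{3,4,6,7,8,10,14\}$.
\item The law is associative exactly in the following cases:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\bA$ is a product of two of the algebras $\C$, $\C\times\C$, $M_2(\C)$, and
$n\in\{3,4,6\}$;
\item $\bA=M_2(K)$ with $K=\C[f]/(f^2)$, and $n=6$;
\item $n$ is even and $2B$ is the bracket of an oscillator algebra, given by
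\emph{(\ref{osc})} below;
\item $B(V,V)$ is totally isotropic and $m(x,y)=x+y+B(x,y)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $K=\C\times\C$. So $\bA$ is a product of two unital algebras, each with a
non-degenerate multiplicative quadratic form. By the theorem of Hurwitz
\cite{ZSSS}, these have dimension $1$, $2$, $4$ or $8$.

(ii) By Proposition \ref{linear}, we must decide when $\bA$ is associative. For
$x,y,z\in V$,
$$
(xy)z-x(yz)=B(B(x,y),z)-B(x,B(y,z))+h(y,z)x-h(x,y)z .
$$
If $\bA$ is associative, then $B$ satisfies the Jacobi identity, and we obtain
\begin{equation}\label{assoc}
B(y,B(x,z))=h(y,z)x-h(x,y)z .
\end{equation}
Conversely, (\ref{assoc}) implies (\ref{alt}) and, by cyclic summation, the Jacobi
identity. Hence it implies associativity.

If $c\ne0$, we get (a) from (i). If $S=0$, then (\ref{assoc}) says that
$B(V,B(V,V))=0$, which is (d). It remains to treat $S^2=0\ne S$. Put $I:=\im S$,
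so that $I\subset\ker S=I^\perp$. Both spaces are stable under all $\lambda(x)$.

\emph{Suppose $\dim I\ge2$.} Reducing $N(xz)=N(x)N(z)$ modulo $f$ shows that
$u:=B(x,z)$ satisfies
$$
s(u,u)=2\bigl(s(x,x)s(z,z)-s(x,z)^2\bigr).
$$
So we can choose $x,z$ with $s(u,u)\ne0$. By (\ref{alt}), $\lambda(u)^2$ acts on
$I^\perp/I$ as the scalar $-2s(u,u)$. By (\ref{assoc}) with $y\in I^\perp$, the map
$\lambda(u)$ acts on $I^\perp/I$ as zero. Hence $I=I^\perp$.

Then $\bA/f\bA$ is an associative composition algebra of dimension
$1+\dim I\ge3$, so it is $M_2(\C)$. Lifting matrix units gives
$\bA\cong M_2(K)$, and by the Cayley--Hamilton theorem the involution is the
adjugate. This is (b).

\emph{Suppose $\dim I=1$.} Choose an isotropic vector $y\notin\ker S$, scaled so
that $2s(y,y)=-1$. Put $z:=Sy$ and $V_0:=\{y,z\}^\perp\subset\ker S$. Then
$\lambda(y)V\subset V_0$ and $\lambda(z)=S\lambda(y)=0$. By (\ref{alt}), the
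skew-adjoint map $J:=\lambda(y)|_{V_0}$ satisfies $J^2=1$, so $\dim V_0$ is even.
For $w,w'\in V_0$, (\ref{assoc}) gives $\lambda(y)B(w,w')=0$, so $B(w,w')$ lies in
the span of $y$ and $z$. Pairing with $y$ and $z$, we find
\begin{equation}\label{osc}
B(y,w)=Jw,\qquad B(w,w')=-2\la Jw,w'\ra z,\qquad B(z,\cdot)=0 .
\end{equation}
Conversely, substituting $y$, $z$ and elements of $V_0$ shows that (\ref{osc})
satisfies (\ref{assoc}). This is (c).
\end{proof}

For example, the quadric of dimension $14$ carries a Moufang law built from two
copies of the octonions. The groups in (c) are solvable, and those in (d) are
nilpotent of class at most two.

\section{Completions, real forms, and Hilbert Lagrangians}

\subsection{Two-sided completions}

\begin{theorem}\label{completions}
The two-sided completions of connected algebraic groups by flag varieties are
exactly the products of the following:
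\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $\bA^\times/\C^\times\subset\PP(\bA)$, for a unital associative algebra
$\bA$;
\item the groups of Proposition \emph{\ref{groups} (ii)}, in quadrics;
\item the groups $U_{ab}$ in Grassmannians, and the identity components of the
groups $\cG(\tau;a)$ in Lagrangian varieties;
\item the big cells of $E_6/P_1$ and $E_7/P_7$.
\end{enumerate}
\end{theorem}

\begin{proof}
A two-sided completion defines an associative law. Conversely, for an associative
law on an irreducible flag variety, Proposition \ref{linear} makes $\hat\cF$ an
affine algebraic monoid. Its unit group modulo $\C^\times$ has $\cF$ as a
two-sided completion. If two groups $H,H'\subset\cF$ define the same law, then
every element of either group is a product of two elements of the dense open set
$H\cap H'$, so $H=H'$. Now apply Theorem \ref{main} and Proposition \ref{groups}.
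\end{proof}

\begin{remark}
The monoid $\hat\cF$ is a semigroup hull with zero whose product is polynomial,
hence jointly continuous. For the classical groups, compare Neretin's
representations of categories of linear relations \cite{Ne}.
\end{remark}

For simple groups we recover the following list (cf.\ \cite{Ma,Ru}).

\begin{corollary}
A connected group with simple Lie algebra has a flag variety as a two-sided
completion if and only if it is $\mathrm{PGL}_n$ $(n\ge2)$, $\mathrm{Sp}_{2n}$
$(n\ge1)$, or $\mathrm{SO}_n$ $(n\ge5)$.
\end{corollary}

\begin{proof}
The variety must be irreducible. In case (i) of the theorem, $\bA$ must be
simple, which gives $\mathrm{PGL}_n$. Case (iv) gives nothing. In case (ii) the
group is solvable or has dimension $3$, $4$ or $6$, so only the quadric of
dimension $3$ can occur, and it is a Lagrangian variety.

In case (iii), by (\ref{BKterm}), the Lie bracket is $XCZ-ZCX$ with $C=A-A'$. On a
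Grassmannian, either $C=0$, or $X\mapsto\mathrm{tr}(CX)$ is a non-zero character.
On a Lagrangian variety with $C$ singular, $\{X\mid CXC=0\}$ is a non-zero
nilpotent ideal. If $C$ is invertible, then $W=a\oplus\tau(a)$, and the
Lagrangians transversal to $a$ are the graphs of anti-isometries
$\tau(a)\to a$. This gives the symplectic and special orthogonal groups.
\end{proof}

\subsection{Real forms}

\begin{corollary}
Consider a Grassmannian over $\R$ or $\bH$, or a Lagrangian variety of a Hermitian
or skew-Hermitian form over $\R$, $\C$ or $\bH$, as a real form of a variety $\cF$
of type \emph{(III)} or \emph{(IV)}. The laws defined over $\R$ with a given real
unit $e$ are exactly those of the real, complex or quaternionic torsors $U_{ab}$,
resp.\ $\cG(\tau;a)$, containing $e$.
\end{corollary}

\begin{proof}
The conjugation $\sigma$ of $\cF$ permutes the laws with unit $e$, and we want its
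fixed points. In the real and quaternionic cases, $\sigma$ is induced by an
antilinear map of $W$ and sends the law with parameters $(a,b)$ to the law with
parameters $(\sigma a,\sigma b)$. By the bijection in Theorem \ref{main}, the law
is real if and only if $a$ and $b$ are real, resp.\ quaternionic subspaces.

In the complex Hermitian case, $\cF$ is a Grassmannian and $\sigma$ is the
orthocomplementation $\tau$. By \cite{BK2}, Section 2.2, it sends $(a,b)$ to
$(\tau b,\tau a)$. So the law is real if and only if $b=\tau(a)$.
\end{proof}

\subsection{Hilbert Grassmannians and Hilbert Lagrangians}\label{Hilbert}
Let $E=\ell^2(\C)$, with its usual transposition, and let $W=E\oplus E$ and
$e=E\oplus0$. In the \emph{Grassmann case}, $V$ is the space of bounded operators
on $E$, and $G=\mathrm{GL}(W)/\C^\times$. In the \emph{Lagrangian cases}, $V$
consists of the bounded operators with $X^t=\eps X$, and $G$ is the group of
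bounded invertible isometries of the form $\beta$ of Section \ref{torsor}. Graphs
identify $V$ with a chart at $e$.

A \emph{local law} is a pair of holomorphic maps $L,R$ from a neighborhood of $0$
in $V$ to the Banach--Lie group $G$, such that $L_0=R_0=1$ and $L_x(y)=R_y(x)$
near $(0,0)$.

\begin{theorem}
Every local law is the germ of $\Gamma(x,a,e,b,z)$ for unique closed complements
$a,b$ of $e$, with $b=\tau(a)$ in the Lagrangian cases. In particular, it is
associative.
\end{theorem}

\begin{proof}
The formulas of Section \ref{torsor} remain valid with bounded operators and
define local laws. The algebra $\g_0$ consists of maps $X\mapsto TX+XT'$, and
$\g_1$ of maps $X\mapsto XCX$, with $T'=T^t$ and $C^t=\eps C$ in the Lagrangian
cases. The factorization (\ref{Lx}) holds. Elements of $\g_0$ are continuous in
the weak operator topology, so they are determined by their values on operators
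of finite rank.

Let $p$ range over the orthogonal projections onto complexifications of real
subspaces of finite dimension at least $5$. Then $V_p:=pVp$ is the corresponding
finite-dimensional space, and every $X\in V$ of finite rank lies in some $V_p$.
Compression by $p$ sends $\g_0$ to the analogous algebra on $V_p$.

An element of $\g_0$ of rank at most one has zero compressions, by Lemma
\ref{rankone} (i), so it is zero. Lemma \ref{rankone} (ii) holds with $\Sigma$ the
set of elements of $V$ of least positive rank. Hence the proof of Theorem
\ref{rigid} applies. It remains to extend Proposition \ref{classical} to bounded
$\mu\in\cM$.

By that proposition,
$$
p\,\mu(X,Z)\,p=ZA_pX+XA'_pZ\qquad(X,Z\in V_p).
$$
By uniqueness, $A_p=pA_qp$ for $p\le q$. The projections of rank $5$ are conjugate
under the real orthogonal group, so for them $\|A_p\|$ is bounded by a fixed
multiple of $\|\mu\|$. Any two vectors of $E$ lie in the range of such a
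projection. Hence the $A_p$ are the compressions of a unique bounded operator $A$.
In the same way we obtain $A'$, with $A'=\eps A^t$ in the Lagrangian cases.

The element $\mu(X,Z)-ZAX-XA'Z$ of $\cM$ vanishes when $X$ and $Z$ have finite
rank. By weak continuity in one variable and then in the other, it is zero.
\end{proof}

\section{Further questions}

Our results are in characteristic zero, whereas the classical torsors of
\cite{BK2} exist over all rings. We do not know the right form of Theorem
\ref{main} in that generality. The proof of Theorem \ref{rigid} suggests starting
with Jordan pairs that satisfy Lemma \ref{rankone}.

Homogeneity of $\cF$ is essential for our list. The groups $\mathrm{SL}_3$ and
$G_2$ have smooth two-sided completions of Picard number one which are not
homogeneous \cite{Ru}. Associativity, however, may still be automatic: are
projective spaces and quadrics the only Fano manifolds of Picard number one that
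carry a non-associative composition law with unit?

\end{document}
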